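\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{ex}{Example}
\newtheorem{Remark}{Remark}

\begin{document}

\title[Resultant Matrices of Linear Size]{Resultant Matrices of Linear Size for Systems of Laurent Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_A$ be the resultant of $n+1$ Laurent polynomials in $n$ variables with at most $m$ terms each. We write $R_A$ as the ratio of a determinant to one of its principal minors. Every nonzero entry of the matrix is a coefficient of the system, and the size of the matrix is at most $(2m^2)^n\deg R_A$. The supports are arbitrary. For fixed $n$ and $m$ this size is optimal up to a constant factor, whereas the known general formulas can have size of order $(\deg R_A)^n$. The proof replaces the Minkowski sum of the Newton polyhedra by a nonconvex skeleton, and uses an inequality of Gurvits and the Poisson formula.
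\end{abstract}

\maketitle

\section{Introduction}

Let $A=(A_1,\dots,A_{n+1})$ be a collection of nonempty finite subsets of $\Z^n$, each having at most $m$ points, where $m\ge2$. Consider the Laurent polynomials
$$
f_i=\sum_{a\in A_i}c_{i,a}z^a,\qquad i=1,\dots,n+1,
$$
with Newton polyhedra $\Delta_i=\conv A_i$. The {\it $A$-resultant} $R_A$ is a polynomial in the coefficients $c_{i,a}$ which, unless it is constant, defines the closure of the set of systems $f_1=\dots=f_{n+1}=0$ consistent in $(\C^*)^n$ (see sec.~\ref{s:def}). Its degree in the coefficients of $f_i$ is the generic number $D_i$ of roots of the other $n$ equations. By Bernstein's theorem \cite{B}, $D_i$ is a mixed volume. We put $D=D_1+\dots+D_{n+1}=\deg R_A$.

For $n=1$ the resultant is the determinant of the Sylvester matrix, whose size is exactly $D$. A basic problem of elimination theory is to find a comparable formula in several variables. Formulas consisting of one determinant are known for special supports \cite{SZ}, \cite{WZ}, \cite{Khe}. For developed systems, Khovanskii and Monin \cite{KhM} compute $R_A$ from residues at the vertices of a polyhedron.

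For arbitrary supports, Canny and Emiris \cite{CE} (see also \cite{St}) constructed a matrix of Sylvester's kind whose determinant is a nonzero multiple of $R_A$. D'Andrea \cite{D}, and later D'Andrea, Jeronimo and Sombra \cite{DJS}, obtained matrices for which the extra factor is a minor, as it is in Macaulay's formula for dense polynomials \cite{Mac}. A recent survey is \cite{CEK}.

All these general matrices are indexed by the lattice points of a translate of $\Delta_1+\dots+\Delta_{n+1}$. Their size is therefore governed by the volume of the Minkowski sum. This volume is comparable with $D$ when the polyhedra are full-dimensional and of comparable shape and size \cite{E}. But it can have order $D^n$, even for $m=n+1$ (Example~\ref{ex:gap}). The greedy \cite{CP} and incremental \cite{EC} algorithms often find smaller matrices; we know of no bound linear in $D$ for them. Straight-line programs for $R_A$ of length polynomial in $D$ and in the size of the input are constructed in \cite{JS}.

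We prove that the mixed volumes, together with $n$ and $m$, control the size of a formula for the resultant. For {\it every} collection $A$ there are a square matrix $N$ and a principal submatrix $N'$ such that each nonzero entry of $N$ is one of the $c_{i,a}$, the minor $\det N'$ is nonzero in every characteristic, and
\begin{equation}\label{main}
R_A=\pm\frac{\det N}{\det N'},\qquad \operatorname{size}N\le(2m^2)^n\,D
\end{equation}
(Theorem~\ref{t:main}). In any formula of this kind the size is at least $D$. So {\it for fixed $n$ and $m$ the size in (\ref{main}) is the least possible up to a constant factor.}

The main block of $N$ is a matrix $M$ whose rows are the coefficient vectors of Laurent polynomials $z^bf_i$. After a suitable renumbering of the equations, and a translation of $A_1$, it has a principal submatrix $M'$ for which
\begin{equation}\label{prod}
\Pi^{[1]}_A=\frac{\det M}{\det M'},\qquad \operatorname{size}M\le\Big(\frac{e\,m^2}{2}\Big)^n D,
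\end{equation}
where $\Pi^{[1]}_A$ is the product of the values of $f_1$ at the roots of $f_2=\dots=f_{n+1}=0$, and $D>0$ (Theorems~\ref{t:size} and~\ref{t:prod}). This is the product computed in \cite{KhM} for developed systems. The Poisson formula leads from (\ref{prod}) to (\ref{main}).

We obtain two more formulas. The first uses an explicit rectangular matrix with at most $\binom m2^nD$ rows and columns. The greatest common divisor of its maximal minors has the same zeros as $R_A$ (Theorem~\ref{t:edge} and Corollary~\ref{c:gcd}). The second represents $R_A$ as a single determinant with entries of degree at most one, of size $O(D^3)$ for fixed $n$ and $m$ (Corollary~\ref{c:det}).

The construction of Canny and Emiris minimizes a linear function over the fibers of a map from a product of simplices to the Minkowski sum. Our starting point is that their proof needs convexity only along certain edges. One may therefore minimize over a skeleton of the product, whose image is not convex and can be much smaller than the sum. We choose the skeleton with the help of Gurvits's inequality for mixed volumes \cite{G}.

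The gain concerns supports with few points compared to their polyhedra. Some dependence on $m$ is unavoidable (Example~\ref{ex:gap}). We do not know the best factor in (\ref{main}), nor whether a single determinant of linear size exists.

We begin with dimensions one and two, where the idea is easy to see.

\section{Resultant matrices in dimensions one and two}

\subsection{Sylvester's matrix}

\begin{Definition}
Let $E\subset\Z^n$ be finite and nonempty. A {\it resultant matrix} on $E$ is a square matrix with columns indexed by $E$, whose rows are the coefficient vectors of Laurent polynomials $z^bf_i$ supported in $E$, and whose determinant is not identically zero.
\end{Definition}

If $z\in(\C^*)^n$ is a common root of all the $f_i$, then the vector $z^E=(z^p)_{p\in E}$ lies in the kernel of such a matrix. So its determinant vanishes on all consistent systems.

Let $n=1$, $\Delta_1=[0,k]$ and $\Delta_2=[0,l]$. Sylvester's matrix has the rows $z^bf_1$ for $0\le b<l$ and $z^bf_2$ for $0\le b<k$. Its columns are indexed by the integers in $\Delta_1+\Delta_2+\delta$, where $-1<\delta<0$, and its size is $k+l=D$.

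On a line, $\Delta_i$ is both the convex hull of $A_i$ and the union
$$
G_i=\bigcup_{a,a'\in A_i}[a,a']
$$
of the segments joining its points. In higher dimensions these sets differ. The matrices of \cite{CE} use the first one. We will see that the second one can be used as well.

\subsection{An example in the plane}

Let $f_1=c_0+c_1z_1^k+c_2z_2^k$, and let $f_2,f_3$ be general polynomials of degree one. Then $D=2k+1$. The sum $\Delta_1+\Delta_2+\Delta_3$ is a triangle of area $(k+2)^2/2$. The sum $G_1+G_2+G_3$ is contained in a narrow band along the boundary of this triangle. By Corollary~\ref{c:edge} below there is a resultant matrix on the lattice points of a translate of $G_1+G_2+G_3$. The count in the proof of that corollary bounds its size by $12k+6$.

\begin{ex}\label{ex:gap}
In dimension $n$, let each of $A_2,\dots,A_{n+1}$ be the set of vertices of the standard simplex $S$, and let $\Delta_1=kS$. Then $D=nk+1$, while every translate of the Minkowski sum $(k+n)S$ contains at least $\binom{k+n}{n}$ lattice points. If $A_1$ has a bounded number of points, our matrices have size $O(k)$. If $A_1=kS\cap\Z^n$, then a single row $z^bf_1$ already needs $\binom{k+n}{n}$ columns, and every resultant matrix has such a row. So the bound for the size of resultant matrices has to involve $m$.
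\end{ex}

\section{Skeleta of a collection of supports}

From here to sec.~\ref{s:res} we assume $n\ge1$.

\subsection{Cells and their types}

Let $\Sigma$ be the set of families $t=(t_{i,a})$ of nonnegative numbers, where $a\in A_i$, such that $\sum_at_{i,a}=1$ for each $i$. It is a product of $n+1$ simplices. The map $\sigma(t)=\sum t_{i,a}\,a$ sends $\Sigma$ onto $\Delta_1+\dots+\Delta_{n+1}$.

A {\it cell} is a collection $F=(F_1,\dots,F_{n+1})$ of nonempty subsets $F_i\subset A_i$. Its {\it type} is the vector $d=d(F)$ with $d_i=|F_i|-1$. We write $|d|=\sum d_i$. The {\it support} of $t\in\Sigma$ is the cell formed by the points $a$ with $t_{i,a}>0$. The points whose support is contained in $F$ form a face $\Sigma(F)$ of dimension $|d|$, with image
$$
P(F)=\sigma(\Sigma(F))=\conv F_1+\dots+\conv F_{n+1}.
$$
A cell is {\it basic} if $|d|=n=\dim P(F)$. In this case $\sigma$ is an affine isomorphism of $\Sigma(F)$ onto $P(F)$.

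Denote by $u_1,\dots,u_{n+1}$ the standard basis of $\Z^{n+1}$.

\begin{Definition}
A set $T\subset\Z_{\ge0}^{n+1}$ is {\it admissible} if

(i) together with a vector $d$ it contains all integer $d'$ with $0\le d'\le d$;

(ii) for each $d\in T$ with $|d|=n$ we have $d+u_{i(d)}\in T$, where $i(d)$ is the largest index $i$ such that $d_i=0$.

\noindent The {\it skeleton} $\Sigma_T$ is the union of the faces $\Sigma(F)$ with $d(F)\in T$. We put $Q_T=\sigma(\Sigma_T)$.
\end{Definition}

The set of all types is admissible, and it leads to the matrices of \cite{CE}. We will use two smaller sets.

\begin{ex}
The set of {\it edge types} $T=\{0,1\}^{n+1}$ is admissible. For this set $Q_T=G_1+\dots+G_{n+1}$.
\end{ex}

\begin{ex}
The {\it ballot types} are the vectors $d$ such that
\begin{equation}\label{ballot}
d_1+\dots+d_j\le j\qquad\text{for }j=1,\dots,n.
\end{equation}
They form an admissible set. Indeed, if $|d|=n$ and $j\ge i(d)$, then $d_{j+1},\dots,d_{n+1}\ge1$, so $d_1+\dots+d_j\le j-1$. Hence adding $u_{i(d)}$ preserves (\ref{ballot}).
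\end{ex}

Inequalities of the shape (\ref{ballot}) occur in the work of Checa and Emiris \cite{ChE} on greedy submatrices of the Canny--Emiris matrix for zonotopes. There the cells belong to one mixed subdivision. Our cells do not, and their images may overlap.

\subsection{Heights and active cells}

Fix real numbers $\omega_i(a)$, $a\in A_i$, which are linearly independent over $\Q$. Define the {\it height} of $t\in\Sigma$ by $\omega(t)=\sum t_{i,a}\omega_i(a)$.

For a basic cell $F$ there is a unique covector $\xi_F$ such that, for every $i$, the function $\omega_i(a)-\langle\xi_F,a\rangle$ takes a constant value $\kappa_i$ on $F_i$. This covector depends only on the sets $F_i$ with $d_i>0$ and on the heights of their points. For $a\in A_i$ put
$$
\gamma_F(i,a)=\omega_i(a)-\langle\xi_F,a\rangle-\kappa_i.
$$
If $a\notin F_i$, this number is a rational combination of the heights in which $\omega_i(a)$ has coefficient $1$, so it is not zero. For all $t\in\Sigma$ we have
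\begin{equation}\label{height}
\omega(t)=\langle\xi_F,\sigma(t)\rangle+\sum_i\kappa_i+\sum_{i,a}t_{i,a}\gamma_F(i,a).
\end{equation}

Fix an admissible set $T$.

\begin{Definition}
A basic cell $F$ of type $d\in T$ is {\it active} if $\gamma_F(i,a)>0$ for every $i$ with $d+u_i\in T$ and every $a\in A_i\setminus F_i$.
\end{Definition}

For $x\in Q_T$ let
$$
h(x)=\min\{\omega(t):\ t\in\Sigma_T,\ \sigma(t)=x\}.
$$
A point $t$ at which this minimum is attained is called a {\it lowest point over $x$}. The function $h$ need not be convex, or even continuous. We say that $x\in\R^n$ is {\it general} if it lies on no affine hyperplane defined over $\Q$. Almost all points are general.

\begin{Lemma}\label{l:low}
1) Over a general point $x\in Q_T$ there is a lowest point with basic support.

2) If the support of a lowest point is basic, then it is active.
\end{Lemma}

\begin{proof}
1) Take a lowest point $t$ whose support $F$ is minimal under inclusion. It lies in the relative interior of $\Sigma(F)$. Suppose that $\sigma$ is not injective on $\Sigma(F)$. Then $\sigma$ is constant on a line through $t$ in the affine span of $\Sigma(F)$. The affine function $\omega$ has a local minimum on this line at $t$, so it is constant on the line. Moving to the boundary of $\Sigma(F)$ we get a lowest point with smaller support, a contradiction. Hence $\dim P(F)=|d(F)|$. The lattice polyhedron $P(F)$ contains a general point, so its dimension is $n$.

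2) Let $t$ be a lowest point with basic support $F$ of type $d$. Let $d+u_i\in T$ and $a\in A_i\setminus F_i$. Transfer a small mass $\varepsilon>0$ from a point of $F_i$ to $a$. This changes $\sigma(t)$ by $O(\varepsilon)$. Since $F$ is basic, the change can be cancelled by adding a vector of length $O(\varepsilon)$ tangent to $\Sigma(F)$. We obtain $t'\in\Sigma$ with $\sigma(t')=\sigma(t)$ and with support of type $d+u_i$. Thus $t'\in\Sigma_T$. By (\ref{height}),
$$
0\le\omega(t')-\omega(t)=\varepsilon\gamma_F(i,a).
$$
It remains to recall that $\gamma_F(i,a)\ne0$.
\end{proof}

\section{The matrix of a skeleton}\label{s:matrix}

Let $T$ be admissible and let $\delta\in\R^n$ be general. Put
$$
E=\Z^n\cap(Q_T+\delta).
$$
For each $p\in E$ choose a lowest point $t(p)$ over $p-\delta$ with basic support $F(p)$. Let $i(p)=i(d(F(p)))$. The component of $F(p)$ with index $i(p)$ consists of one point, which we denote by $a(p)$. To $p$ we assign the Laurent polynomial
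\begin{equation}\label{row}
z^{\,p-a(p)}f_{i(p)}.
\end{equation}

\begin{Theorem}\label{t:matrix}
The polynomials (\ref{row}) are supported in $E$. Let $M$ be the $E\times E$ matrix of their coefficients. In each principal minor of $M$ the product of the diagonal entries occurs with coefficient $1$. In particular, all principal minors of $M$ are nonzero in every characteristic.
\end{Theorem}

\begin{proof}
Fix $p\in E$ and write $t,F,i,a$ for $t(p),F(p),i(p),a(p)$. Let $a'\in A_i\setminus\{a\}$ and $q=p-a+a'$. Replace the component $F_i=\{a\}$ by $\{a'\}$, and move the unit mass $t_{i,a}$ to $a'$. We get a basic cell $F'$ of the same type as $F$, and a point $t'\in\Sigma_T$ with support $F'$ such that $\sigma(t')=q-\delta$. So $q\in E$.

We have $\xi_{F'}=\xi_F$, and therefore $\gamma_{F'}(i,a)=-\gamma_F(i,a')$. Since $d(F)+u_i\in T$ and $F$ is active, this number is negative. So $F'$ is not active, and by Lemma~\ref{l:low} the point $t'$ is not a lowest point. In other words,
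\begin{equation}\label{strict}
h(q-\delta)-h(p-\delta)<\omega_i(a')-\omega_i(a).
\end{equation}

We finish as in \cite{CE}. Give the variable $c_{i,a}$ the weight $\omega_i(a)$. The right side of (\ref{strict}) is the weight of the entry $M_{p,q}$ minus the weight of $M_{p,p}$. Let $\pi$ be a nontrivial permutation of a subset of $E$ such that all entries $M_{p,\pi(p)}$ are nonzero. Add the inequalities (\ref{strict}) for the pairs $(p,\pi(p))$ with $\pi(p)\ne p$. The left sides sum to zero. Hence $\prod M_{p,\pi(p)}$ has larger weight than $\prod M_{p,p}$, and these monomials are different.
\end{proof}

Write the volume polynomial of the Newton polyhedra as
$$
V(\lambda)=\Vol(\lambda_1\Delta_1+\dots+\lambda_{n+1}\Delta_{n+1})=\sum_{|d|=n}V_d\lambda^d .
$$
Then $D_i=V_d$ for $d=(1,\dots,1)-u_i$. Each $V_d$ is a positive multiple of a mixed volume, so it is monotone in the polyhedra. For a basic cell $F$ of type $d$ we have $\Vol(\sum\lambda_i\conv F_i)=\lambda^d\Vol P(F)$. Consequently
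\begin{equation}\label{cellvol}
\Vol P(F)\le V_d.
\end{equation}

We will also use the following fact: a general translate of a lattice parallelepiped $P$ contains exactly $\Vol P$ lattice points. If $D>0$, then by the criterion for positivity of a mixed volume there is a basic cell of some type $(1,\dots,1)-u_i$. In this case $E\ne\varnothing$ both for edge types and for ballot types, and $M$ is a resultant matrix.

For edge types put
\begin{equation}\label{edgesets}
E=\Z^n\cap\Big(\sum_lG_l+\delta\Big),\qquad E_i=\Z^n\cap\Big(\sum_{l\ne i}G_l+\delta\Big).
\end{equation}
Let $\C^E$ denote the space of Laurent polynomials supported in $E$. The {\it edge map} is
$$
\Phi:\C^{E_1}\oplus\dots\oplus\C^{E_{n+1}}\to\C^E,\qquad (g_1,\dots,g_{n+1})\mapsto\sum g_if_i .
$$

\begin{Corollary}\label{c:edge}
For generic coefficients the edge map is onto, and
$$
|E|\le|E_1|+\dots+|E_{n+1}|\le\binom m2^nD.
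$$
\end{Corollary}

\begin{proof}
We have $p-a(p)\in E_{i(p)}$. So surjectivity, and with it the first inequality, follows from Theorem~\ref{t:matrix}. The set $E_i$ is covered by the translates by $\delta$ of at most $\binom m2^n$ lattice parallelepipeds, each a sum of $n$ segments taken from the sets $G_l$ with $l\ne i$. By (\ref{cellvol}) each of them has volume at most $D_i$.
\end{proof}

This already gives resultant matrices of linear size. To identify the extra factor in the determinant we need a matrix with exactly $D_1$ rows coming from $f_1$. Ballot types provide one.

\section{An inequality for mixed volumes}

Ballot types involve coefficients $V_d$ in which a polyhedron is repeated. Such coefficients can be much larger than $D$. We show that this does not happen for ballot types if the polyhedra are numbered suitably.

\begin{Theorem}[Gurvits {\cite[Theorem 2.1]{G}}]\label{t:gur}
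Let $K_1,\dots,K_r$ be compact convex sets in $\R^r$, and let $W(\lambda)=\Vol(\sum\lambda_iK_i)$. The coefficient of $\lambda_1\cdots\lambda_r$ in $W$ is at least
$$
\frac{r!}{r^r}\,\inf_{\lambda_1,\dots,\lambda_r>0}\frac{W(\lambda)}{\lambda_1\cdots\lambda_r}.
$$
\end{Theorem}

\begin{Lemma}\label{l:order}
If $D>0$, the polyhedra can be numbered in such a way that $\sum V_d\le e^nD$, where the sum is taken over all ballot types $d$ with $|d|=n$.
\end{Lemma}

\begin{proof}
Apply Theorem~\ref{t:gur} to the prisms $\Delta_i\times[0,1]\subset\R^{n+1}$. Here $W(\lambda)=(\lambda_1+\dots+\lambda_{n+1})V(\lambda)$, and the coefficient of $\lambda_1\cdots\lambda_{n+1}$ is $D$. Since
$$
\frac{(n+1)^{n+1}}{(n+1)!}=\prod_{k=1}^n\Big(1+\frac1k\Big)^k<e^n,
$$
there is a positive vector $\lambda$ with $W(\lambda)\le e^nD\,\lambda_1\cdots\lambda_{n+1}$. Number the polyhedra so that $\lambda_1\le\dots\le\lambda_{n+1}$. As $W(\lambda)\ge\lambda_{n+1}V(\lambda)$, we get
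$$
V(\lambda)\le e^nD\,\lambda_1\cdots\lambda_n .
$$
For a ballot type $d$ with $|d|=n$,
$$
\frac{\lambda^d}{\lambda_1\cdots\lambda_n}=\prod_{j=1}^n\Big(\frac{\lambda_{j+1}}{\lambda_j}\Big)^{j-(d_1+\dots+d_j)}\ge1 .
$$
All the $V_d$ are nonnegative, so the lemma follows.
\end{proof}

\begin{Theorem}\label{t:size}
Let $D>0$, let the polyhedra be numbered as in Lemma~\ref{l:order}, and let $T$ be the set of ballot types. Then there is a general $\delta$ for which $|E|\le(em^2/2)^nD$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{l:low} the polyhedra $P(F)$ of the active cells cover $Q_T$ up to a set of measure zero. Let $F$ be an active cell of type $d$ and let $i=i(d)$. The components $F_l$ with $l\ne i$ determine $\xi_F$. They also determine $F_i$, which is the unique point of $A_i$ where $\omega_i-\xi_F$ is minimal. So the number of active cells of type $d$ is at most
$$
\prod_{l\ne i}\binom{m}{d_l+1}\le\prod_{l\ne i}\frac{m^{d_l+1}}{2^{d_l}}=\Big(\frac{m^2}2\Big)^n .
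$$
By (\ref{cellvol}) and Lemma~\ref{l:order} we have $\Vol Q_T\le(em^2/2)^nD$. The average of $|\Z^n\cap(Q_T+\delta)|$ over $\delta\in[0,1]^n$ equals $\Vol Q_T$. The set of those $\delta$ for which this number does not exceed its average has positive measure, so it contains a general point.
\end{proof}

Note that the set $E$ does not depend on the heights.

\section{The product over roots as a ratio of determinants}

For generic coefficients the system $f_2=\dots=f_{n+1}=0$ has exactly $D_1$ roots in $(\C^*)^n$, all of them simple \cite{B}. The product $\Pi^{[1]}_A=\prod f_1(z)$ over these roots is a rational function of the coefficients. It equals $1$ if $D_1=0$.

In this section $T$ is the set of ballot types and $0\in A_1$. The numbering of the supports and the general point $\delta$ are arbitrary. Put $d^*=(0,1,\dots,1)$. This is the only type with $|d|=n$ and $i(d)=1$. Moreover, $d^*+u_l\in T$ for {\it all} $l$.

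The covectors $\xi_F$ of the basic cells of type $d^*$ form a finite set which does not depend on $A_1$ or $\omega_1$. We choose $\omega_1$ after the other heights, in such a way that
\begin{equation}\label{steep}
\omega_1(a)-\omega_1(0)>\langle\xi_F,a\rangle
\end{equation}
for all these covectors and all $a\in A_1\setminus\{0\}$. Let $B=\{p\in E:\ i(p)=1\}$.

\begin{Lemma}\label{l:B}
We have $a(p)=0$ for all $p\in B$, and $|B|=D_1$. The set $B$ does not depend on $A_1$ or $\omega_1$.
\end{Lemma}

\begin{proof}
By (\ref{steep}), a basic cell $F$ of type $d^*$ is active if and only if $F_1=\{0\}$ and, for each $l\ge2$, the minimum of $\omega_l-\xi_F$ on $A_l$ is attained exactly on $F_l$. The corresponding parallelepipeds $P(F)$ are, by definition, the mixed cells of the subdivision of $\Delta_2+\dots+\Delta_{n+1}$ induced by $\omega_2,\dots,\omega_{n+1}$. They have disjoint interiors and total volume $D_1$ \cite{HS}. So it suffices to show that $B$ is the set of lattice points in the union of the sets $P(F)+\delta$.

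If $p\in B$, then $F(p)$ is an active cell of type $d^*$. Conversely, let $p-\delta\in P(F)$, where $F$ is active of type $d^*$. All the numbers $\gamma_F(l,a)$ with $a\notin F_l$ are positive. By (\ref{height}), the point of $\Sigma(F)$ over $p-\delta$ is the only lowest point. Its support is $F$, because $p-\delta$ is general. So $F(p)=F$ and $p\in B$.
\end{proof}

Let $M'$ be the principal submatrix of $M$ indexed by $E\setminus B$. It does not involve $f_1$. The determinant of an empty matrix is $1$.

\begin{Theorem}\label{t:prod}
The identity $\det M=\Pi^{[1]}_A\cdot\det M'$ holds.
\end{Theorem}

The eigenvector argument below is the one used for the Canny--Emiris matrix in \cite{ER}; see also \cite{PS}.

\begin{proof}
We may assume that $D_1>0$ and that the coefficients are generic. By Theorem~\ref{t:matrix} the matrix $M'$ is invertible. Using the partition of $E$ into $B$ and $E\setminus B$, write
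$$
M=\begin{pmatrix}M_{11}&M_{12}\\ M_{21}&M'\end{pmatrix},\qquad U=M_{11}-M_{12}(M')^{-1}M_{21}.
$$
Then $\det M=\det U\cdot\det M'$. The rows indexed by $p\in B$ are $z^pf_1$, and the other rows are multiples of $f_2,\dots,f_{n+1}$. So for a root $z$ of $f_2=\dots=f_{n+1}=0$ we have $Mz^E=(f_1(z)z^B,0)$, which gives
\begin{equation}\label{eigen}
Uz^B=f_1(z)\,z^B.
\end{equation}
There are $D_1$ roots, and $U$ has size $D_1$. It remains to check that the vectors $z^B$ are linearly independent.

Repeat the construction with $A_1$ replaced by the set of vertices of the standard simplex, keeping $\delta$ and $\omega_2,\dots,\omega_{n+1}$. By Lemma~\ref{l:B} the set $B$ is unchanged. The new $f_1$ is a generic polynomial of degree one, so it takes distinct values at the roots. By (\ref{eigen}) the nonzero vectors $z^B$ are eigenvectors of the new matrix $U$ with distinct eigenvalues. Hence they are independent.
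\end{proof}

\section{The edge map of a given system}

Corollary~\ref{c:edge} concerns generic coefficients. Here we give an explicit sufficient condition for the edge map to be onto.

Let $X$ be a smooth projective toric variety such that, for all $i$ and all $a,a'\in A_i$, the linear function $a-a'$ does not change sign on any cone of its fan. If the support function of a lattice polyhedron $P$ is linear on these cones, the monomials $z^a$ with $a\in P\cap\Z^n$ generate a line bundle $\cO(P)$ inside the sheaf of rational functions. We have $\cO(P)\otimes\cO(P')=\cO(P+P')$. This applies to points, to the segments $[a,a']$ and to the polyhedra $\Delta_i$. Let $Z_i\subset X$ be the zero set of $f_i$, considered as a section of $\cO(\Delta_i)$.

\begin{Theorem}\label{t:edge}
Suppose that $Z_1\cap\dots\cap Z_{n+1}=\varnothing$, and that for $1\le k\le n$ the intersection of any $k$ of the sets $Z_i$ has dimension at most $n-k$. Then the edge map $\Phi$ is onto.
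\end{Theorem}

The proof uses the beginning of the Taylor resolution of a monomial ideal, together with the method of \cite{GLP} for complexes which are exact outside small sets.

\begin{proof}
Move $\delta$ to a nearby rational point without changing the sets (\ref{edgesets}). Rounding down the principal $\Q$-divisor with polyhedron $\{\delta\}$ we get a line bundle $\cO(\delta)$. For $P$ as above, the sections of $\cO(P)\otimes\cO(\delta)$ are the Laurent polynomials supported in $P+\delta$. Its higher cohomology is zero, by Demazure's vanishing theorem for round-downs of nef $\Q$-divisors \cite[\S9.3]{CLS}.

For each $i$ consider the complex $C_i$ in homological degrees $1$ and $0$:
$$
\cO_X\oplus\bigoplus_{(a,s)}\cO(\{a\})\longrightarrow\bigoplus_{a\in A_i}\cO(\{a\})\oplus\bigoplus_s\cO(s).
$$
Here $s$ runs over the segments joining two distinct points of $A_i$, and in a pair $(a,s)$ the point $a$ is an end of $s$. A section $g$ of $\cO_X$ goes to $(c_{i,a}z^ag)_{a\in A_i}$. A section $g$ of the summand $(a,s)$ goes to $g\in\cO(\{a\})$ minus $g\in\cO(s)$.

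We claim that this map is onto outside $Z_i$. On an affine toric chart there is $b\in A_i$ such that all the monomials $z^{a-b}$, $a\in A_i$, are regular. On this chart each $\cO(s)$ coincides with $\cO(\{a\})$ for an end $a$ of $s$, and $\cO([a,b])=\cO(\{b\})$. So the cokernel is generated by the class $\eta$ of $z^b\in\cO(\{b\})$, and the class of $z^a\in\cO(\{a\})$ is $z^{a-b}\eta$. The summand $\cO_X$ gives the relation $z^{-b}f_i\,\eta=0$. This proves the claim. Hence near a point outside $Z_i$ the complex $C_i$ is homotopy equivalent to a free module placed in degree $1$.

Let $K=\cO(\delta)\otimes C_1\otimes\dots\otimes C_{n+1}$. Near a point which lies on exactly $k$ of the sets $Z_i$, this complex is homotopy equivalent to one placed in degrees $\ge n+1-k$. So the homology sheaf $\mathcal H_j(K)$ is supported on points lying on at least $n+1-j$ of the $Z_i$. By our assumption this support has dimension less than $j$, and it is empty for $j=0$. Thus $H^j(X,\mathcal H_j(K))=0$ for all $j\ge0$, and the hypercohomology of $K$ in degree zero vanishes. The terms of $K$ have no higher cohomology. Therefore $H^0(X,K_1)\to H^0(X,K_0)$ is onto.

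The space $H^0(X,K_0)$ is a direct sum of spaces of Laurent polynomials, whose supports cover $E$. Adding the components we get a surjection $H^0(X,K_0)\to\C^E$. Its composition with the differential kills the summands of $H^0(X,K_1)$ that come from pairs $(a,s)$. It sends a summand that comes from $\cO_X\subset C_i$ into $f_i\cdot\C^{E_i}$. So $\C^E=\sum f_i\cdot\C^{E_i}$.
\end{proof}

\section{$A$-Resultants}\label{s:res}

\subsection{Definition and the Poisson formula}\label{s:def}

We use the definition of \cite{Est} and \cite{DS}, which extends that of \cite{GKZ}. Let $\Omega_A$ be the space of coefficients. The closure in $\Omega_A$ of the set of systems consistent in $(\C^*)^n$ is irreducible. If it is a hypersurface, $R_A$ is its irreducible equation over $\Z$ raised to the power equal to the number of roots of a generic consistent system. Otherwise $R_A=\pm1$. In both cases $R_A$ is homogeneous of degree $D_i$ in the coefficients of $f_i$ \cite{DS}. Up to sign it is unchanged when the supports are translated or renumbered. For $n=0$ the resultant is the only coefficient of $f_1$, and $D=1$.

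For a primitive integral covector $v$ put $H(v)=\max_{a\in A_1}\langle v,a\rangle$. Let $A_i^v$ be the subset of $A_i$ on which $v$ is maximal. After translations, $A^v=(A_2^v,\dots,A_{n+1}^v)$ is a collection of $n$ subsets of the lattice $v^\perp\cap\Z^n$ of rank $n-1$. So the resultant $R_{A^v}$ is defined. It equals $\pm1$ for all but finitely many $v$.

\begin{Theorem}[Poisson formula {\cite[Theorem 1.1]{DS}}]\label{t:poisson}
For every collection $A$,
$$
R_A=\pm\,\Pi^{[1]}_A\prod_vR_{A^v}^{\,H(v)},
$$
where $v$ runs over all primitive integral covectors.
\end{Theorem}

The function $\Pi^{[1]}_A$ is homogeneous of total degree $D_1$. Comparing degrees we get
\begin{equation}\label{degrees}
D=D_1+\sum_vH(v)\deg R_{A^v}.
\end{equation}

\subsection{A formula of Macaulay's type}

\begin{Theorem}\label{t:main}
Let $A$ be any collection of $n+1$ nonempty subsets of $\Z^n$ with at most $m$ points each, $m\ge2$. There are a square matrix $N$ and a principal submatrix $N'$ of $N$ such that:

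1) each entry of $N$ is zero or one of the coefficients $c_{i,a}$;

2) the size of $N$ is at most $(2m^2)^n\deg R_A$;

3) the polynomials $\det N$ and $\det N'$ are nonzero modulo every prime;

4) $\det N=\pm R_A\cdot\det N'$.
\end{Theorem}

\begin{proof}
If $D=0$ we take both matrices empty. We use induction on $n$. For $n=0$ we take $N=(c_{1,0})$ and the empty matrix $N'$.

Let $n\ge1$ and $D>0$. Number the supports as in Lemma~\ref{l:order} and translate $A_1$ so that it contains $0$. Then $H(v)\ge0$ for all $v$. Choose $\delta$ as in Theorem~\ref{t:size}, and heights satisfying (\ref{steep}). Let $M$ and $M'$ be the matrices from Theorem~\ref{t:prod}, and let $N_v$, $N_v'$ be the matrices given by the inductive hypothesis for $A^v$.

Define $N$ as the block diagonal matrix consisting of $M$ and of $H(v)$ copies of $N_v$ for each $v$. Define $N'$ in the same way from $M'$ and the $N'_v$. Property 1) is clear. Property 3) follows from Theorem~\ref{t:matrix}, and property 4) from Theorems~\ref{t:prod} and~\ref{t:poisson}. By Theorem~\ref{t:size} and (\ref{degrees}) the size of $N$ is at most
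$$
\Big(\frac{em^2}{2}\Big)^nD+(2m^2)^{n-1}(D-D_1)\le(2m^2)^{n-1}\Big(\frac{em^2}2+1\Big)D .
$$
For $m\ge2$ we have $em^2/2+1\le2m^2$, which proves 2).
\end{proof}

\begin{Remark}
Suppose that the collection of polyhedra is completely developed in the sense of \cite{KhM}. Then each collection $A^v$ contains a one-point set, so $R_{A^v}$ is, up to sign, a power of a vertex coefficient. In this case $R_A$ is the product of $\pm\det M/\det M'$ and the monomial given in \cite[Corollary 7]{KhM}.
\end{Remark}

\subsection{Maximal minors of the edge map}

\begin{Corollary}\label{c:gcd}
Let $D>0$. The greatest common divisor of the minors of order $|E|$ of the edge map has the same zeros in $\Omega_A$ as $R_A$.
\end{Corollary}

\begin{proof}
The set $E$ is nonempty, so $\Phi$ is not onto for a consistent system. Conversely, let $Y\subset\Omega_A$ be an irreducible hypersurface on which $\Phi$ is not onto. By Theorem~\ref{t:edge} there are a torus orbit $O\subset X$ and a set $J$ of $k$ indices such that, for generic $f\in Y$, the set $O\cap\bigcap_{i\in J}Z_i$ is nonempty of dimension at least $n-k+1$.

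The pairs $(f,z)\in\Omega_A\times O$ with $z\in Z_i$ for all $i\in J$ form a vector bundle $I$ over $O$. It is irreducible of dimension $\dim\Omega_A+\dim O-k$. The part of $I$ lying over $Y$ has dimension at least $\dim\Omega_A+n-k$. So $O=(\C^*)^n$, and all of $I$ lies over $Y$. Hence $Y$ contains all consistent systems, that is, $Y=\{R_A=0\}$.
\end{proof}

\subsection{The resultant as one determinant}

Kaltofen and Koiran \cite{KK} showed that a polynomial which is a ratio of two determinants is a determinant of polynomially larger size. We give a short argument of this kind, based on closed walks as in \cite{MV}.

\begin{Corollary}\label{c:det}
Over any infinite field, $R_A$ is the determinant of a matrix of size $O\big((2m^2)^{2n}D^3+1\big)$ whose entries are polynomials of degree at most one in the $c_{i,a}$. The implied constant is absolute.
\end{Corollary}

\begin{proof}
Assume $D>0$ and let $r$ be the size of $N$. Choose a point $c^0$ at which $N$ and $N'$ are invertible, and put $c=c^0+y$. By Theorem~\ref{t:main},
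$$
R_A(c)=R_A(c^0)\,\frac{\det(I-L)}{\det(I-L')},
$$
where the entries of $L$ and $L'$ are linear forms in $y$.

View $L$ as a weighted directed graph. Let $w_k$ be the sum of the weights of the closed walks of positive length at the vertex $k$ whose intermediate vertices are all larger than $k$. Then $(1-w_k)^{-1}$ is the sum over all closed walks at $k$ in the vertices $\ge k$. By Cramer's rule this power series is the ratio of the principal minors of $I-L$ on the indices $>k$ and $\ge k$. So $\det(I-L)=\prod(1-w_k)$. With the same notation for $L'$,
$$
R_A(c)=R_A(c^0)\prod_k(1-w_k)\prod_k(1-w_k')^{-1}.
$$

Each factor is the sum of the weights of the walks between two marked vertices in a graph with $O(r)$ vertices. Join these graphs in series by edges of weight $1$. We get a graph with $O(r^2)$ vertices, in which the weights are constants or linear forms and no cycle consists of constant edges.

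Since $\deg R_A=D$, we may discard the walks of degree larger than $D$. To do so take copies $0,\dots,D$ of the vertex set. Let each constant edge stay in its copy, and let each linear edge lead to the next copy. Join all copies of the terminal vertex to a new terminal vertex by edges of weight $1$. The resulting graph is acyclic and has $O(r^2D)$ vertices. If $\Gamma$ is its weighted adjacency matrix, then $R_A$ is an entry of $(I-\Gamma)^{-1}$. As $\det(I-\Gamma)=1$, this entry is a cofactor of $I-\Gamma$.
\end{proof}

\end{document}
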